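\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\PM}{{\cal M}(G)}
\newcommand{\Q}{{\cal Q}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Snarks of large girth have exponentially small oddness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every bridgeless cubic graph on $n$ vertices with girth at least $g$ has a $2$-factor with at most $K2^{-cg}n$ circuits, where $c$ and $K$ are positive absolute constants. There are even three such $2$-factors whose complementary perfect matchings cover all but $K2^{-cg}n$ edges. Both bounds are best possible up to the values of the constants. It follows that the least ratio of order to oddness among snarks of girth at least $g$ is $2^{\Theta(g)}$. The previously known lower bound was linear in $g$.
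\end{abstract}

\section{Introduction}

By Petersen's theorem \cite{petersen}, the edges of a bridgeless cubic graph split into a perfect matching and a $2$-factor. The graph is $3$-edge-colourable precisely when this can be done with no odd circuit in the $2$-factor. A connected bridgeless cubic graph for which it cannot be done is a \emph{snark}.

Several parameters measure how far a snark $G$ is from being colourable; see the survey \cite{FMS}. The \emph{oddness} $\omega(G)$ is the least number of odd circuits in a $2$-factor. The \emph{colouring defect} is the least number of edges missed by three perfect matchings. The \emph{resistance} is the least number of edges whose deletion leaves a colourable graph. Oddness and defect concern matchings that are exactly perfect, and a graph of small resistance may have both of them large \cite{allie,KMNS}.

Luko\v{t}ka, M\'a\v{c}ajov\'a, Maz\'ak, and \v{S}koviera \cite{LMMS} asked how small the \emph{oddness ratio} $|V(G)|/\omega(G)$ can be, and how it grows when short circuits and small cuts are excluded. For cyclic connectivity $2,3,4,5,6$ they constructed infinite families with ratios $7.5$, $9$, $13$, $25$, $99$. Their lower bounds, for snarks other than the Petersen graph, only rise from $5.41$ to $7$. Candr\'akov\'a and Luko\v{t}ka \cite{CL} raised the general lower bound to $35/6$ and found the sharp bound $2(n-2)/15$ on the number of unavoidable $5$-circuits; see also \cite{CL2}. For unrestricted snarks the expected answer is the following.

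\begin{conjecture}\cite{LMMS}\label{con}
Every snark $G$ has at least $7.5\,\omega(G)-5$ vertices.
\end{conjecture}

These lower bounds are proved by keeping the shortest circuits out of a $2$-factor and charging each remaining odd circuit with its own vertices. Kochol \cite{kochol} showed that snarks can have arbitrarily large girth $g$. For such snarks the same charging gives an oddness ratio of at least $g$, and we know of no published bound that grows faster than linearly. For the defect, Kaiser, Kr\'al', and Norine \cite{KKN} proved that three perfect matchings can always cover $27/35$ of the edges.

We prove that the oddness ratio grows exponentially with the girth, and we give a matching construction. The proof bounds the number of all circuits in a $2$-factor and the colouring defect at the same time. So the girth conjecture of Jaeger and Swart \cite{JS}, which said that bridgeless cubic graphs of large girth are colourable and which Kochol refuted, is true up to an exponentially small error, and in general no smaller error is possible. We also obtain a statement with no assumption on the girth: a bridgeless cubic graph with oddness at least $\lambda n$ contains $\lambda^{O(1)}n$ disjoint circuits of length $O(\log(1/\lambda))$. Our constants are poor, and the results neither settle Conjecture~\ref{con} nor improve the known bounds for small girth.

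The main step is a rounding lemma. It says that random Kempe switches along long paths turn an almost complete $3$-edge-colouring into one whose colour classes are close to perfect matchings. Like \cite{CL,KKN,LMMS}, we work in Edmonds' polytope and start from the point $(1/3,\dots,1/3)$. Random distortions of fractional matchings were used for a different purpose by Bowen, Kun, and Sabok \cite{BKS}. To construct the long paths we use a random form of the Euler splitting known from edge-colouring algorithms \cite{alon}.

\section{The exponential bound on oddness}

\begin{theorem}\label{main}
There are constants $c>0$ and $K\ge1$ with the following property. Every bridgeless cubic graph $G$ on $n$ vertices with girth at least $g$ has perfect matchings $M_1$, $M_2$, $M_3$ such that
\begin{enumerate}
\item each $2$-factor $G-M_i$ has at most $K2^{-cg}n$ circuits, and
\item at most $K2^{-cg}n$ edges lie outside $M_1\cup M_2\cup M_3$.
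\end{enumerate}
In particular, $\omega(G)\le K2^{-cg}n$. One may take $c=10^{-7}$.
\end{theorem}

Until the end of Section~\ref{sround}, $G=(V,E)$ is as in the theorem. We assume that $g$ is sufficiently large, since the remaining values are covered by the choice of $K$. Note that $n\ge2^{g/2}$. All constants hidden in the $O$-notation are absolute. We put
$$
R=\lfloor g/100\rfloor,\qquad \Lambda=\lfloor2^{g/8000}\rfloor .
$$

We identify a set of edges with its characteristic vector, and we write $\partial S$ for the set of edges with exactly one end in $S$. By Edmonds' theorem \cite{edmonds}, the convex hull $\PM$ of the perfect matchings consists of the vectors $x\ge0$ with $x(\partial v)=1$ for all $v\in V$ and $x(\partial S)\ge1$ for all $S\subseteq V$ of odd size. Since $G$ is cubic and bridgeless, $\PM$ contains $(1/3,\dots,1/3)$. A vector $y$ is \emph{$\delta$-close} if $\|y-x\|_1\le\delta n$ for some $x\in\PM$.

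A path is \emph{straight} if any two of its vertices that are more than $R$ steps apart on the path have distance more than $R$ in $G$. A \emph{cover} is a family of straight paths, each with at most $\Lambda$ vertices, whose vertex sets partition $V$. Paths with a single vertex are allowed.

A \emph{partial colouring} is a triple $(A,B,C)$ of pairwise disjoint matchings. A vertex is \emph{faulty} if it is missed by at least one of them. Suppose that $A\cup B$ is the edge set of a cover. A \emph{$p$-switch} of $A$ and $B$ exchanges these two colours on each path of the cover with probability $p$, independently for different paths. We denote the result by $(A',B',C)$. It has the same faulty vertices as $(A,B,C)$.

We need three lemmas. The first two are proved in Section~\ref{spaths} and the third in Section~\ref{sround}.

\begin{lemma}\label{lcover}
The graph $G$ has a cover with $O(n/\Lambda)$ paths.
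\end{lemma}

\begin{lemma}\label{lswitch}
Let $(A,B,C)$ be a partial colouring with $s$ faulty vertices such that $A\cup B$ is the edge set of a cover. Let $1/3\le p\le2/3$. After a $p$-switch of $A$ and $B$, with probability at least $9/10$ the set $A'\cup C$ contains a cover with $O(s+n/\Lambda)$ paths. The same holds for $B'\cup C$.
\end{lemma}

\begin{lemma}\label{lround}
Let $1/\Lambda\le\delta\le g^{-14}$. Let $(A,B,C)$ be a partial colouring with at most $\delta n$ faulty vertices such that $A\cup B$ is the edge set of a cover. Perform a $p$-switch of $A$ and $B$ and put $y=\alpha A'+\beta B'+\gamma C$, where $\alpha,\beta,\gamma\ge0$ are fixed and have sum $1$. If the expectation of $y$ is $\delta$-close, then with probability at least $9/10$ the vector $y$ is $O(\delta^{1/7})$-close.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take a cover from Lemma~\ref{lcover} and colour its paths alternately to obtain $A_0$ and $B_0$. Let $C_0$ consist of the edges outside the cover whose ends are both inner vertices of paths. This is a partial colouring with $O(n/\Lambda)$ faulty vertices, so $(A_0+B_0+C_0)/3$ is $O(1/\Lambda)$-close.

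We perform three switches. Before each of them, the union of the two colours to be switched contains a cover with $O(n/\Lambda)$ paths. We first uncolour the edges of these two colours that lie outside the cover. This affects $O(n/\Lambda)$ edges and vertices. The resulting errors are absorbed in the estimates below, and we do not show them in the formulas. To each switch we apply Lemma~\ref{lswitch} twice and Lemma~\ref{lround} twice. All four conclusions hold together with positive probability, and we fix such an outcome. Hence after each switch there are $O(n/\Lambda)$ faulty vertices, and the union of any two colours contains a cover with $O(n/\Lambda)$ paths.

First perform a $1/2$-switch of $A_0$ and $B_0$, with result $(A_1,B_1,C_1)$. The vectors
$$
a=(2A_1+C_1)/3\qquad\text{and}\qquad b=(2B_1+C_1)/3
$$
both have expectation $(A_0+B_0+C_0)/3$. So they are $O(\Lambda^{-1/7})$-close.

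Next perform a $1/3$-switch of $A_1$ and $C_1$, with result $(A_2,B_2,C_2)$. The expectation of $A_2$ is $a$, and the expectation of $(B_2+C_2)/2$ is
$$
\tfrac16A_1+\tfrac12B_1+\tfrac13C_1=\tfrac14a+\tfrac34b .
$$
Since $\PM$ is convex, both expectations are $O(\Lambda^{-1/7})$-close. So $A_2$ and $(B_2+C_2)/2$ are $O(\Lambda^{-1/49})$-close.

Finally perform a $1/2$-switch of $B_2$ and $C_2$, with result $(A_3,B_3,C_3)$. Here $A_3=A_2$, and both $B_3$ and $C_3$ have expectation $(B_2+C_2)/2$. So all three colour classes are $O(\theta)$-close, where $\theta=\Lambda^{-1/343}$.

The function $x\mapsto\|x-A_3\|_1$ is affine on $[0,1]^E$, so its minimum over $\PM$ is attained at a perfect matching $M_1$. Thus $M_1$ differs from $A_3$ in $O(\theta n)$ edges. We obtain $M_2$ and $M_3$ from $B_3$ and $C_3$ in the same way. Only $O(n/\Lambda)$ edges are uncoloured, so $O(\theta n)$ edges lie outside $M_1\cup M_2\cup M_3$. The $2$-factor $G-M_1$ contains all but $O(\theta n)$ edges of the cover contained in $B_3\cup C_3$. Therefore it has $O(\theta n)$ components, and the same holds for $G-M_2$ and $G-M_3$. As $\theta=O(2^{-g/10^7})$, the theorem follows.
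\end{proof}

\section{Lemmas on straight paths}\label{spaths}

Put $\varepsilon=2^{-g/2000}$, so that $\Lambda^3\varepsilon\le1/\Lambda$. We consider random walks $w_0,w_1,\dots$ in $G$ that never reverse their last step and that may terminate. Such a walk is \emph{diffuse} if, given its history up to any time, it follows any prescribed sequence of ten further steps with probability at most $2/3$.

\begin{lemma}\label{ldiffuse}
Consider a diffuse walk and its history up to time $i$, and let $j>i+R$.
\begin{enumerate}
\item[(a)] For every vertex $v$, the conditional probability that $w_j=v$ is at most $\varepsilon$.
\item[(b)] The conditional probability that $w_j$ is within distance $R$ of $w_i$ is at most $\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\min\{j-i,\lfloor(g-1)/2\rfloor\}$ and condition on the history up to time $j-m$. By the girth condition, at most one non-reversing walk of length $m$ leads from $w_{j-m}$ to $v$. It is followed with probability at most $(2/3)^{\lfloor m/10\rfloor}\le2\cdot2^{-m/18}$. Since $m>g/100$, this proves (a).

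The event in (b) is impossible unless $j-i\ge g-R$, and then $m\ge g/2-1$. There are fewer than $3\cdot2^R$ vertices within distance $R$ of $w_i$, and $6\cdot2^{R-m/18}\le\varepsilon$.
\end{proof}

A walk is \emph{returning} if its length is more than $R$ and at most $\Lambda$, and its ends are at distance at most $R$. A non-reversing walk on at most $\Lambda$ vertices with no returning subwalk is a straight path.

The next lemma will be used in several situations. Let $\Q$ be a family of straight paths with at most $\Lambda$ vertices each, such that every vertex lies on at most two of them. Each path receives an independent, possibly biased, coin. Let $Y$ be a random spanning subgraph of $G$ in which the presence of an edge is determined by the coins of the paths that contain this edge. A directed edge $uv$ is a \emph{fork} if, for all values of the coins of the paths containing $uv$ that put $uv$ into $Y$, each of the other two edges at $v$ belongs to $Y$ with conditional probability at most $2/3$.

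\begin{lemma}\label{lfork}
Let $U$ be a fixed set of vertices. Suppose that, for all values of the coins, every vertex outside $U$ has degree at most $2$ in $Y$, and every directed path with nine edges in $Y-U$ contains a fork. Then with probability at least $9/10$ there is a set $U'\supseteq U$ with $|U'|\le|U|+O(n/\Lambda)$ such that each component of $Y-U'$ is a straight path with at most $\Lambda$ vertices.

If every vertex outside $U$ has degree exactly $2$ in $Y$, then in this event $Y$ contains a cover with $O(|U|+n/\Lambda)$ paths.
\end{lemma}
\begin{proof}
Fix a directed edge $w_0w_1$ of $G-U$, and follow $Y-U$ from this edge if it is present. We first reveal the coins of the paths containing $w_0w_1$. After traversing an edge $uv$, the walk \emph{enters} the paths of $\Q$ that contain $v$ but not the edge $uv$. Revealing their coins determines the edges of $Y$ at $v$, and hence the next step, if there is one.

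We compare this walk with an \emph{ideal} walk, which follows the same rule but tosses the coin of a path anew each time it enters that path. For either walk we have the following property.
\begin{quote}
$(*)$ If $Q\in\Q$ contains $w_i$ and $w_j$, where $0<j-i\le R$, then $Q$ contains the whole walk from $w_i$ to $w_j$.
\end{quote}
Indeed, as $Q$ is straight, it joins $w_i$ to $w_j$ by a subpath of length at most $R$. This subpath equals the walk because $2R<g$.

By $(*)$, no coin changes its value during nine consecutive steps of the ideal walk. These steps therefore form a path in $Y-U$ for some values of the coins, so one of them is a fork. The step after a fork takes a prescribed edge with probability at most $2/3$. Hence the ideal walk is diffuse.

The two walks can be coupled so that they agree until the ideal walk, at some time $j$, enters a path containing an earlier vertex $w_i$. By $(*)$ we then have $j>i+R$. The paths through $w_i$ contain at most $2\Lambda$ vertices. Using Lemma~\ref{ldiffuse}(a) for all pairs $i<j\le\Lambda$, and Lemma~\ref{ldiffuse}(b) for $i=0$, we see that a returning walk in $Y-U$ starts with $w_0w_1$ with probability at most $2\Lambda^3\varepsilon\le2/\Lambda$.

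So the expected number of vertices at which a returning walk in $Y-U$ starts is at most $6n/\Lambda$. With probability at least $9/10$ there are at most $60n/\Lambda$ of them, and we delete them. What remains of $Y-U$ has no circuit of length at most $\Lambda$. By deleting $O(n/\Lambda)$ more vertices we cut all longer components into paths with at most $\Lambda$ vertices. These paths are straight, which gives $U'$.

Under the additional assumption, each component of $Y-U'$ sends two edges of $Y$ to $U'$. So there are at most $3|U'|/2$ components, and with the vertices of $U'$ they form the required cover.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lswitch}]
Let $\Q$ be the cover with edge set $A\cup B$, let $U$ be the set of faulty vertices, and let $Y$ have edge set $A'\cup C$ or $B'\cup C$. Vertices outside $U$ have degree $2$ in $Y$. Every edge of $C$ directed towards a vertex outside $U$ is a fork, and every second edge of a path in $Y$ belongs to $C$. Now apply Lemma~\ref{lfork}.
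\end{proof}

\begin{proof}[Proof of Lemma \ref{lcover}]
Take any perfect matching $M_0$ and let $F_0=G-M_0$. Split the circuits of $F_0$ into blocks of three or four consecutive vertices. Contracting the blocks turns $M_0$ into the edge set of a loopless multigraph with all degrees $3$ or $4$.

We colour $M_0$ red and blue so that each block meets both colours. To do this in a component of the multigraph, join the vertices of odd degree, if there are any, to a new vertex. Then colour an Euler tour alternately, starting at the new vertex if it exists. Give every vertex of $G$ the colour of its edge in $M_0$. At most six consecutive vertices of $F_0$ have the same colour.

\medskip
\noindent{\bf Part 1: Routes.}
For every red edge $uv$, pair the two edges of $F_0$ at $u$ with the two edges of $F_0$ at $v$ in one of the two possible ways, uniformly and independently. A \emph{route} runs along $F_0$ and passes straight through blue vertices. Whenever it reaches a red vertex by an edge of $F_0$, it crosses the red edge and leaves by the paired edge. The routes are closed non-reversing walks. Together they use each edge of $F_0$ once and each red edge twice.

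Follow a route from a fixed directed edge of $F_0$. Until a vertex is repeated, each crossing of a red edge is followed by a fresh fair choice. The walk that always makes a fresh choice is diffuse, since any eight consecutive steps include a red edge. By Lemma~\ref{ldiffuse}(b), the first $\Lambda+1$ steps of the route visit two vertices more than $R$ steps apart and at distance at most $R$ with probability $O(\Lambda^2\varepsilon)$. (This event includes the repetition of a vertex.) A returning subwalk of a route begins with an edge of $F_0$ or immediately after one. So we can fix the pairings in such a way that returning subwalks start at only $O(n/\Lambda)$ vertices.

Delete all occurrences of these vertices from the routes. This cuts every route of length at most $\Lambda$. Delete $O(n/\Lambda)$ further occurrences of vertices so that every remaining subwalk has at most $\Lambda$ vertices. The remaining subwalks form a family $\Q_1$ of straight paths, with each vertex on at most two of them.

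Let $U_1$ consist of the vertices with a deleted occurrence and their neighbours. Then $|U_1|=O(n/\Lambda)$. A blue vertex outside $U_1$ is an inner vertex of one path of $\Q_1$, which uses its two edges of $F_0$. A red vertex outside $U_1$ is an inner vertex of two paths, each of which uses the red edge and one of the two edges of $F_0$.

\medskip
\noindent{\bf Part 2: The first halving.}
On every path of $\Q_1$ select one of the two classes of alternate edges by a fair coin. Let $Y_1$ consist of the blue edges and the selected edges. Call a red edge \emph{double} if it is selected on two paths. A vertex outside $U_1$ has degree $1$ in $Y_1$ if it is an end of a double edge, and degree $2$ otherwise.

In $G-U_1$, every blue edge is a fork, and so is every edge of $F_0$ directed towards a red vertex. On a directed path in $Y_1-U_1$, an edge of $F_0$ directed towards a blue vertex is followed by a blue edge, and a red edge is followed by an edge of $F_0$. Hence any three consecutive edges contain a fork. By Lemma~\ref{lfork} we can fix the coins and a set $U_1'\supseteq U_1$ of size $O(n/\Lambda)$ so that the components of $Y_1-U_1'$ are straight paths with at most $\Lambda$ vertices.

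Let $\Q_2$ consist of those components that are not double edges, and let $U_2$ consist of $U_1'$ and its neighbours. Each vertex outside $U_2$ is either an end of a double edge or an inner vertex of a path of $\Q_2$.

\medskip
\noindent{\bf Part 3: The second halving.}
On every path of $\Q_2$ select one class of alternate edges by a new fair coin. Let $Y_2$ arise from $G$ by deleting these edges and all double edges. Every vertex outside $U_2$ has degree $2$ in $Y_2$.

Consider a directed path in $Y_2-U_2$. An edge that is not on a path of $\Q_2$ and is directed towards an inner vertex of such a path is a fork. So an edge that is not a fork either lies on a path of $\Q_2$ or is directed towards an end of a double edge. Two consecutive edges of a path of $\Q_2$ are never both in $Y_2$. Hence, in a run of consecutive edges that are not forks, only the first can lie on a path of $\Q_2$. The others are edges of $F_0$ directed towards consecutive red vertices. The run therefore has at most seven edges. By Lemma~\ref{lfork}, for some values of the coins $Y_2$ contains a cover with $O(n/\Lambda)$ paths.
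\end{proof}

\section{Rounding in the perfect matching polytope}\label{sround}

We use two known facts. The first follows from the Moore bound for irregular graphs \cite{AHL}, by which a graph of girth at least $g$ and average degree at least $d\ge2$ has at least $(d-1)^{g/2-1}$ vertices. If $|\partial S|<|S|/2$, then $S$ induces a subgraph of average degree more than $5/2$. Hence
\begin{equation}\label{moore}
|\partial S|<|S|/2\quad\text{implies}\quad|S|\ge(3/2)^{g/2-1}\ge\Lambda .
\end{equation}

The second is the uncrossing lemma for tight cuts \cite{ELP}. Let $x\in\PM$ have only positive entries, and call a set $S$ of odd size \emph{tight} if $x(\partial S)=1$. Then there is a laminar family of tight sets whose cuts, as vectors, span the cuts of all tight sets. (A family is \emph{laminar} if any two members are disjoint or nested. Any maximal laminar family of tight sets has the stated property.)

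\begin{proof}[Proof of Lemma \ref{lround}]
Put $\eta=\delta^{1/7}$ and $\kappa=120\eta$. Note that $\Lambda^{-1/7}\le\eta\le g^{-2}$. Let $\Q$ be the cover with edge set $A\cup B$. The ends of its paths are faulty, so $|\Q|\le\delta n$.

Let $\bar y$ be the expectation of $y$ and put $d=y-\bar y$. Let $z_e=1$ for $e\in A$ and $z_e=-1$ for $e\in B$. Then $d$ vanishes outside $A\cup B$, and
$$
d_e=\xi_Qz_e\quad\text{for each edge $e$ of a path $Q\in\Q$},
$$
where the variables $\xi_Q\in[-1,1]$ are independent and have mean zero.

In Parts 1--4 we fix an arbitrary outcome of the switch. We bound the distance from $y$ to $\PM$ by the correlation of the $\xi_Q$ with a function taken from a small family. In Part 5 we show that all these correlations are usually small.

\medskip
\noindent{\bf Part 1: A linear program.}
Choose $x^1\in\PM$ with $\|x^1-\bar y\|_1\le\delta n$ and put
$$
x^0=(1-\kappa)x^1+\kappa\,(1/3,\dots,1/3)\in\PM .
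$$
Let $D_0$ be the set of edges with $|x^1_e-\bar y_e|>\eta$. Then $|D_0|\le\eta^6n$. A vertex is \emph{bad} if it is faulty or incident with $D_0$, so there are at most $3\eta^6n$ bad vertices. Put $d'_e=0$ for $e\in D_0$ and $d'_e=(1-\kappa)d_e$ otherwise. Let $\sigma_e\in\{-1,0,1\}$ be the sign of $d'_e$.

Let ${\cal B}$ be the box consisting of all vectors $x$ of the form
\begin{equation}\label{box}
x_e=x^0_e+t_ed'_e+f_e,\qquad 0\le t_e\le1,\quad|f_e|\le\eta .
\end{equation}
The set $\PM\cap{\cal B}$ contains $x^0$. Let $x$ maximise $\langle\sigma,x\rangle$ over this set, and fix $t$ and $f$ as in (\ref{box}).

Put $\tilde y_e=\bar y_e+t_ed_e$. This number lies between $\bar y_e$ and $y_e$, so it is non-negative, and it equals $\gamma$ for $e\in C$. For $e\notin D_0$ we have
\begin{equation}\label{local}
\bigl|x_e-(1-\kappa)\tilde y_e-\kappa/3\bigr|\le2\eta .
\end{equation}
For $e\in D_0$ we have $x_e\ge\kappa/3-\eta$. Thus $x_e\ge\eta$ for all edges, and every set $S$ that is tight for $x$ has $|\partial S|\le1/\eta$.

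\medskip
\noindent{\bf Part 2: There are few tight cuts.}
We claim that a tight set $S$ with $|S|\ge3$ either contains a bad vertex or satisfies $|\partial S|<|S|/2$.

Suppose that neither holds. Then $|\partial S|\ge5$. For $|S|\ge7$ this is because $|\partial S|$ is odd, and for $|S|\in\{3,5\}$ it is because $S$ induces a forest. No edge of $D_0$ meets $S$. So for $v\in S$, the equality $x(\partial v)=1$ and (\ref{local}) give
$$
(1-\kappa)\,|\tilde y(\partial v)-1|\le6\eta .
$$
Let $a(v)=\tilde y(\partial v)-\gamma$ be the weight of the two edges of $A\cup B$ at $v$. The edges of $A\cup B$ inside $S$ split $S$ into paths. One of them, say $v_1\dots v_m$, has an odd number of vertices. The two edges of $A\cup B$ that leave this path belong to $\partial S$. Their total weight under $\tilde y$ is
$$
a(v_1)-a(v_2)+\dots+a(v_m)\ge1-\gamma-\frac{6\eta|S|}{1-\kappa}.
$$
Since $C$ covers the odd set $S$, the cut $\partial S$ also contains an edge of $C$, which has weight $\gamma$. Hence $(1-\kappa)\tilde y(\partial S)\ge1-\kappa-6\eta|S|$. Using (\ref{local}), $|S|\le2|\partial S|$, and $|\partial S|\ge5$, we get
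$$
x(\partial S)\ge1+\Bigl(\frac\kappa3-2\eta-\frac\kappa5-12\eta\Bigr)|\partial S|=1+2\eta|\partial S|>1 .
$$
This contradiction proves the claim.

Take a laminar family from the uncrossing lemma, and let ${\cal L}$ consist of its members other than single vertices. Inclusion makes ${\cal L}$ a rooted forest. Its leaves are disjoint sets, so by the claim and (\ref{moore}) there are at most $3\eta^6n+n/\Lambda=O(\eta^6n)$ of them. There are no more members with two or more children than there are leaves. The members with exactly one child form $O(\eta^6n)$ chains.

Put $k=\lfloor4/\eta\rfloor+1$. Cut each chain into groups of $k$ consecutive members, leaving fewer than $k$ members over. For each group, take its largest member and remove from it the child of its smallest member. The resulting set has more than $4/\eta$ vertices, and at most $2/\eta$ edges leave it. By (\ref{moore}) it has at least $\Lambda$ vertices. These sets are pairwise disjoint, so there are at most $n/\Lambda$ groups. Altogether $|{\cal L}|=O(\eta^5n)$.

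Let $D$ be the union of $D_0$ and all the cuts $\partial S$ with $S\in{\cal L}$. Then
\begin{equation}\label{Dsmall}
|D|=O(\eta^4n).
\end{equation}

\medskip
\noindent{\bf Part 3: Duality.}
By linear programming duality there is a vector $u$ such that $x$ maximises $\langle u,\cdot\rangle$ over $\PM$ and maximises $\langle\sigma-u,\cdot\rangle$ over ${\cal B}$. All entries of $x$ are positive, so $u$ is a linear combination of cuts of tight sets. It is therefore a linear combination of the cuts $\partial v$ with $v\in V$ and $\partial S$ with $S\in{\cal L}$. This gives a function $\pi\colon V\to\mathbb R$ with
\begin{equation}\label{potential}
u_{vw}=\pi(v)+\pi(w)\quad\text{for every edge }vw\notin D .
\end{equation}

Put $m_e=\min\{|d'_e|,u_ed'_e\}$. Since $x^0\in\PM$, we have $\langle u,x-x^0\rangle\ge0$. Consequently
\begin{align*}
\sum_et_e|d'_e|+\eta|E|&\ge\langle\sigma,x-x^0\rangle\ge\langle\sigma-u,x-x^0\rangle\\
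&=\sum_e\bigl(|d'_e|-m_e\bigr)+\eta\|\sigma-u\|_1 ,
\end{align*}
where the equality evaluates the maximum over the box. The left-hand side is at most $3n$, and $|d'_e|-m_e\ge0$. Hence
\begin{equation}\label{unorm}
\|u\|_1=O(n/\eta).
\end{equation}
The same inequality gives $\sum_e(1-t_e)|d'_e|\le\eta|E|+\sum_em_e$. Each of $x^0-\bar y$, $d'-d$, and $f$ has $\ell_1$-norm $O(\eta n)$. By (\ref{box}) we conclude that
\begin{equation}\label{dist}
\|x-y\|_1\le O(\eta n)+\sum_em_e .
\end{equation}

Let $T$ be the least even integer with $T\ge\eta^{-3}$. Direct every path of $\Q$ in a fixed way. Let $W$ be the set of vertices $v$ that have a vertex $v^+$ exactly $T$ steps further along their path $Q(v)$. Denote the subpath from $v$ to $v^+$ by $Z_v$, and the value of $z$ on its first edge by $z_v$. Call $v\in W$ \emph{clean} if $Z_v$ has no edge in $D$. By (\ref{Dsmall}), only $O(\eta n)$ vertices of $W$ are not clean.

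Put $\Delta_v=\pi(v)-\pi(v^+)$. For a clean vertex $v$, the signs $z_e$ alternate along $Z_v$, so (\ref{potential}) gives
\begin{equation}\label{telescope}
\sum_{e\in Z_v}u_ez_e=z_v\Delta_v .
\end{equation}
Write $\cl(s)=\max\{-1,\min\{1,s\}\}$. Let $h(v)=\cl(\Delta_v/T)$ if $v$ is clean, and $h(v)=0$ for the other vertices of $W$. For all real $\xi$ and $s$ we have $\min\{|\xi|,\xi s\}\le\xi\cl(s)$. So for clean $v$,
$$
\frac1T\sum_{e\in Z_v}m_e\le(1-\kappa)\min\bigl\{|\xi_{Q(v)}|,\ \xi_{Q(v)}z_v\Delta_v/T\bigr\}\le(1-\kappa)\,\xi_{Q(v)}z_vh(v).
$$
Every edge of $A\cup B$ lies in at most $T$ subpaths $Z_v$ with $v$ clean. All but $2T(|\Q|+|D|)=O(\eta n)$ of these edges lie in exactly $T$. Moreover, $m_e\le1$ for all edges, and $m_e=0$ outside $A\cup B$. Summing over the clean vertices and using (\ref{dist}), we obtain
\begin{equation}\label{corr}
\|x-y\|_1\le O(\eta n)+(1-\kappa)\sum_{v\in W}\xi_{Q(v)}z_vh(v).
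\end{equation}

\medskip
\noindent{\bf Part 4: A small family of test functions.}
The function $h$ depends on the switch. We now approximate it by a member of a family ${\cal H}$ that does not.

Fix a linear order of $V$ and an even integer $\ell$ with $g/4\le\ell<g/2$. Each vertex has exactly $N=3\cdot2^{\ell-1}$ vertices at distance $\ell$. Put $\nu=g/N$. Given $X\subseteq V$, let $r(v)$ be the first vertex of $X$ at distance $\ell$ from $v$, if there is one. Given also $\varphi\colon X\to\mathbb Z/T^2\mathbb Z$, define for $v\in W$
$$
h_{X,\varphi}(v)=\cl\Bigl(\frac{[\varphi(r(v))-\varphi(r(v^+))]}{T}\Bigr),
$$
where $[\,\cdot\,]$ is the representative in $(-T^2/2,T^2/2]$. If $r(v)$ or $r(v^+)$ is undefined, put $h_{X,\varphi}(v)=0$. Let ${\cal H}$ consist of all these functions with $|X|\le4\nu n$. Since $\log T$ and $\log(1/\nu)$ are $O(g)$,
\begin{equation}\label{Hsize}
|{\cal H}|\le\Bigl(\frac{\mathrm{e}\,T^2}{4\nu}\Bigr)^{4\nu n}=\exp\bigl(O(g^22^{-g/4}n)\bigr).
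\end{equation}

We show that some $h'\in{\cal H}$ satisfies $\|h-h'\|_1=O(\eta n)$. Put each vertex into $X$ independently with probability $\nu$. Then $r(v)$ is undefined with probability at most $\exp(-g)$, and it equals any given vertex with probability at most $\nu$. Let $\Gamma_v$ be the path of length $\ell$ from $v$ to $r(v)$. Each edge lies on $\ell2^\ell$ directed paths of length $\ell$. So the expected number of paths $\Gamma_v$ through a given edge is at most $\nu\ell2^\ell\le g^2\le1/\eta$.

Call $v$ \emph{lost} if $r(v)$ is undefined or $\Gamma_v$ has an edge in $D$. By (\ref{Dsmall}), the expected number of lost vertices is $O(\eta^3n)$. If $v$ is not lost, then (\ref{potential}) and the evenness of $\ell$ give
$$
|\pi(v)-\pi(r(v))|\le\sum_{e\in\Gamma_v}|u_e| .
$$
By (\ref{unorm}), the sum of these differences has expectation $O(n/\eta^2)$. By Markov's inequality we can fix $X$ so that $|X|$, the number of lost vertices, and the sum of the differences are all at most four times their expectations.

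Let $\varphi=\lfloor\pi\rfloor\bmod T^2$ on $X$, and let $h'=h_{X,\varphi}$. All but $O(\eta n)$ vertices $v\in W$ are clean and have neither $v$ nor $v^+$ lost. For these vertices put $\Delta'_v=\lfloor\pi(r(v))\rfloor-\lfloor\pi(r(v^+))\rfloor$. Summing over them, we have
$$
\sum_v|\Delta_v-\Delta'_v|=O(n/\eta^2)\qquad\text{and}\qquad\sum_v|\Delta_v|\le T\|u\|_1=O(Tn/\eta),
$$
where the second estimate uses (\ref{telescope}). It follows that $|\Delta'_v|\ge T^2/2$ for only $O(n/(\eta T))=O(\eta^2n)$ of them. For the others, $h'(v)=\cl(\Delta'_v/T)$, and so $|h(v)-h'(v)|\le|\Delta_v-\Delta'_v|/T$. Thus $\|h-h'\|_1=O(\eta n)$.

Together with (\ref{corr}), this shows that for every outcome of the switch
\begin{equation}\label{final}
\|x-y\|_1\le O(\eta n)+(1-\kappa)\max_{h'\in{\cal H}}\sum_{v\in W}\xi_{Q(v)}z_vh'(v).
\end{equation}

\medskip
\noindent{\bf Part 5: The union bound.}
The set $W$, the signs $z_v$, and the family ${\cal H}$ do not depend on the switch. For fixed $h'\in{\cal H}$, the sum in (\ref{final}) has the form $\sum_Qb_Q\xi_Q$ with constants $|b_Q|\le|V(Q)|\le\Lambda$. Hence $\sum_Qb_Q^2\le\Lambda n$. By Hoeffding's inequality \cite{hoeffding}, the sum exceeds $\eta n$ with probability at most
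$$
\exp\bigl(-\eta^2n/(2\Lambda)\bigr)\le\exp\bigl(-n/(2\Lambda^2)\bigr).
$$
We have $\Lambda^2\le2^{g/4000}$ and $n\ge2^{g/2}$. By (\ref{Hsize}), the probability that this happens for some $h'\in{\cal H}$ is less than $1/10$ when $g$ is large. Otherwise (\ref{final}) shows that $y$ is $O(\eta)$-close.
\end{proof}

\section{Large oddness and short circuits}

We first check that the exponential rate in Theorem~\ref{main} cannot be improved. The construction combines standard ingredients; inserting copies of the Petersen graph in this way goes back at least to Steffen \cite{steffen}.

Erd\H{o}s and Sachs \cite{ES} proved that for $g\ge3$ there is a cubic graph of girth at least $g$ with at most $2^{g+1}$ vertices. Let $H_g$ be a component of its bipartite double cover. This cubic graph has girth at least $g$ and at most $2^{g+2}$ vertices. It is $2$-connected, as is every connected bipartite cubic graph.

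\begin{theorem}\label{lower}
For every $g\ge3$ there are snarks of girth at least $g$ and of arbitrarily large order $n$ whose oddness and colouring defect are both at least $2^{-g-7}n$.
\end{theorem}
\begin{proof}
Take a $2$-connected cubic graph on $m$ vertices and replace each vertex by the Petersen graph with one vertex removed. In the result, replace each vertex by a copy of $H_g$ with one vertex removed. Both operations preserve $2$-connectivity. A path that crosses a copy has length at least $g-2$ inside it, so the final graph $G$ has girth at least $g$. Its order is $n\le9m2^{g+2}$, so $m\ge2^{-g-6}n$.

Each of the $m$ original vertices has been replaced by a subgraph of $G$. No assignment of three colours to the edges is proper at all vertices of such a subgraph. Otherwise, by the parity lemma, each $3$-edge-cut around a copy and the $3$-edge-cut around the whole subgraph would receive three distinct colours. This would give a $3$-edge-colouring of the Petersen graph.

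A $2$-factor yields an assignment that is proper except at one vertex of each odd circuit. Hence $\omega(G)\ge m$. Three perfect matchings yield an assignment that is proper except at the ends of uncovered edges. Hence the defect is at least $m/2$.
\end{proof}

\begin{corollary}
The infimum of $|V(G)|/\omega(G)$ over all snarks of girth at least $g$ lies between $2^{cg}/K$ and $2^{g+7}$.
\end{corollary}

A cyclically $k$-edge-connected snark has girth at least $k$, so its oddness ratio is at least $2^{ck}/K$. Theorem~\ref{main} also extends to graphs that have short circuits.

\begin{theorem}\label{general}
Let $G$ be a bridgeless cubic graph on $n$ vertices, let $g\ge3$, and let $X$ be a set of edges meeting every circuit of length less than $g$. Then both conclusions of Theorem~\ref{main} hold with the bound $K2^{-cg}(n+2^{g+2}|X|)$.
\end{theorem}
\begin{proof}
For each edge $vw\in X$, delete $vw$, add a copy of $H_g$ with one edge removed, and join the ends of the removed edge to $v$ and $w$. The new graph $G'$ is cubic and bridgeless. It has girth at least $g$ and at most $n+2^{g+2}|X|$ vertices.

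A perfect matching $M'$ of $G'$ contains both or neither of the two edges attaching a copy. So it induces a perfect matching $M$ of $G$, and the circuits of $G-M$ correspond to distinct circuits of $G'-M'$. Likewise, the edges missed by three induced matchings correspond to distinct edges missed in $G'$. Now apply Theorem~\ref{main} to $G'$.
\end{proof}

\begin{corollary}
Let $0<\lambda\le1/2$. A bridgeless cubic graph on $n$ vertices whose oddness or colouring defect is at least $\lambda n$ contains at least $\lambda^{O(1)}n$ disjoint circuits of length $O(\log(1/\lambda))$.
\end{corollary}
\begin{proof}
Put $g=\lceil c^{-1}\log_2(2K/\lambda)\rceil$, so that $K2^{-cg}\le\lambda/2$. Take a maximal family of disjoint circuits of length less than $g$, and let $X$ be the set of their edges. In a cubic graph, two circuits with a common vertex have a common edge. So $X$ meets every circuit of length less than $g$. By Theorem~\ref{general} we have $2^{g+2}|X|\ge n$. The family therefore has at least $n/(g2^{g+2})$ members.
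\end{proof}

By Theorem~\ref{lower}, the logarithmic length in this corollary is of the right order. We have not tried to optimise $c$. The Moore bound suggests the following value.

\begin{conjecture}
Every bridgeless cubic graph on $n$ vertices with girth at least $g$ has a $2$-factor with $O(2^{-g/2}n)$ circuits.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{allie}
I. Allie: Oddness to resistance ratios in cubic graphs,
Discrete Math. 342, 387--392, 2019.

\bibitem{alon}
N. Alon: A simple algorithm for edge-coloring bipartite multigraphs,
Inform. Process. Lett. 85, 301--302, 2003.

\bibitem{AHL}
N. Alon, S. Hoory, N. Linial: The Moore bound for irregular graphs,
Graphs Combin. 18, 53--57, 2002.

\bibitem{BKS}
M. Bowen, G. Kun, M. Sabok: Perfect matchings in hyperfinite graphings,
{\tt arXiv:2106.01988}, 2021.

\bibitem{CL}
B. Candr\'akov\'a, R. Luko\v{t}ka: Avoiding $5$-circuits in a $2$-factor of cubic graphs,
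{\tt arXiv:1311.0512}, 2013.

\bibitem{CL2}
B. Candr\'akov\'a, R. Luko\v{t}ka: Short cycle covers on cubic graphs using chosen $2$-factor,
{\tt arXiv:1509.07430}, 2015.

\bibitem{edmonds}
J. Edmonds: Maximum matching and a polyhedron with $0,1$-vertices,
J. Res. Nat. Bur. Standards Sect. B 69B, 125--130, 1965.

\bibitem{ELP}
J. Edmonds, L. Lov\'asz, W. R. Pulleyblank: Brick decompositions and the matching rank of graphs,
Combinatorica 2, 247--274, 1982.

\bibitem{ES}
P. Erd\H{o}s, H. Sachs: Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl,
Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12, 251--257, 1963.

\bibitem{FMS}
M. A. Fiol, G. Mazzuoccolo, E. Steffen: On measures of edge-uncolorability of cubic graphs: A brief survey and some new results,
{\tt arXiv:1702.07156}, 2017.

\bibitem{hoeffding}
W. Hoeffding: Probability inequalities for sums of bounded random variables,
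J. Amer. Statist. Assoc. 58, 13--30, 1963.

\bibitem{JS}
F. Jaeger, T. Swart: Conjectures 1 and 2,
Ann. Discrete Math. 9, 305, 1980.

\bibitem{KKN}
T. Kaiser, D. Kr\'al', S. Norine: Unions of perfect matchings in cubic graphs,
in: Topics in Discrete Mathematics, Springer, 225--230, 2006.

\bibitem{KMNS}
J. Karab\'a\v{s}, E. M\'a\v{c}ajov\'a, R. Nedela, M. \v{S}koviera: Girth, oddness, and colouring defect of snarks,
{\tt arXiv:2106.12205}, 2021.

\bibitem{kochol}
M. Kochol: Snarks without small cycles,
J. Combin. Theory Ser. B 67, 34--47, 1996.

\bibitem{LMMS}
R. Luko\v{t}ka, E. M\'a\v{c}ajov\'a, J. Maz\'ak, M. \v{S}koviera: Small snarks with large oddness,
{\tt arXiv:1212.3641}, 2012.

\bibitem{petersen}
J. Petersen: Die Theorie der regul\"aren graphs,
Acta Math. 15, 193--220, 1891.

\bibitem{steffen}
E. Steffen: Measurements of edge-uncolorability,
Discrete Math. 280, 191--214, 2004.

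\end{thebibliography}
\end{document}
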